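\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Four limit cycles and a sharp oscillation threshold for a reduced plant model in drylands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies oscillations in the reduced plant-water system of Ja\"{\i}bi et al. For its kinetics, Xia, Xiao and Yu found one limit cycle, sufficient conditions for global stability, and a cusp of codimension at least three. We determine the sharp form of each of their degeneracy and non-existence results. An explicit curve in the plane of the two growth parameters separates the values that allow limit cycles from those that do not. The maximal order of a weak focus is exactly four, and no closed orbit surrounds a focus of order four. An open set of ecologically admissible parameters gives exactly four limit cycles in the whole quadrant. The maximal codimension of the cusp is also exactly four, and the model parameters unfold it completely. For the spatial model, we obtain the exact Hopf cyclicity in the Turing-stable range and the coexistence of two stable oscillations.\\
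{\bf Keywords}: Plant model; Weak focus; Limit cycle; Bogdanov-Takens bifurcation; Global stability
\end{abstract}
{\bf MSC 2020} 34C07; 34C23; 35B32; 92D40

\section{Introduction}
This paper is concerned with the following plant-water system, due to Ja\"{\i}bi et al. \cite{Jaibi}:
\begin{equation}\label{original}
\begin{cases}
(\partial_\tau-d_B\Delta)B=\Theta BW(1-\frac BK)(1+\Lambda B)-NB,\\
(\partial_\tau-d_W\Delta)W=P-QW(1-\frac{RB}{K})-MBW(1+\Lambda B).
\end{cases}
\end{equation}
It is posed on $(0,L\pi)$ with Neumann boundary conditions. Here $B$ is the biomass, $W$ is the soil water, and Table \ref{tab} lists the parameters.

\begin{table}[ht]
\centering
\caption{Parameters of system \eqref{original}}\label{tab}
\begin{tabular}{cl@{\qquad}cl}
\toprule
$K$& largest standing biomass &$R$& shading coefficient\\
$M$& rate of water uptake &$\Lambda$& root-to-shoot ratio\\
$N$& plant mortality &$\Theta$& growth coefficient\\
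$P$& precipitation &$d_B$& seed dispersal\\
$Q$& evaporation &$d_W$& water diffusivity\\
\bottomrule
\end{tabular}
\end{table}

Dryland vegetation may settle to a steady cover, oscillate, or collapse to bare soil. When several of these regimes are stable under the same rainfall, a single disturbance can change the state of the land permanently. It is therefore useful to know when a model oscillates, and how many oscillatory regimes it supports.

Klausmeier \cite{Klausmeier} described plant-water interaction with two equations. Gilad et al. \cite{Gilad} built a three-component model that includes water transport by roots. Zelnik et al. \cite{Zelnik} simplified it to study fairy circles, and Sun et al. \cite{Sun} analyzed the patterns of the simplified model. For the Gray-Scott kinetics, which coincide with Klausmeier's, Delgado et al. \cite{Delgado} proved the existence of two limit cycles. Higher degeneracies are known in predator-prey systems. For a harvested Holling-Tanner model, Xiang et al. \cite{XLH} found a cusp of codimension four, and Wen et al. \cite{WWX} recently obtained a weak focus of the maximal order four by exact algebraic computation.

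\subsection*{Motivation}
Ja\"{\i}bi et al. \cite{Jaibi} constructed localized patterns of \eqref{original}. Xia, Xiao and Yu \cite{XXY} rescaled the system to
\begin{equation}\label{pde}
\begin{cases}
(\partial_t-d_1\Delta)u=u\,(f(u)v-1),\\
(\partial_t-d_2\Delta)v=1-g(u)v,
\end{cases}
\qquad
\begin{aligned}
f(u)&=a+mu-u^2,\\ g(u)&=b+cu+du^2,
\end{aligned}
\end{equation}
with $a,b,d>0$ and $c,m\in\mathbb R$. Write $f=(u+\alpha)(\beta-u)$ with $\alpha,\beta>0$. The original parameters enter through
\[
a=\frac{P\Theta}{N^2},\quad b=\frac QN,\quad d=\frac{MNK}{P\Theta},\quad
\frac\beta\alpha=\Lambda K,\quad c=d\alpha-\frac{bR}{\beta}.
\]
We call $(a,b,c,d,m)$ \emph{admissible} if $0<R<1$. Then $g>0$ on $[0,\beta]$. Since $\alpha\beta=a$, admissibility holds whenever
\begin{equation}\label{adm}
b\ge a\quad\text{and}\quad (d-1)\alpha<c<d\alpha .
\end{equation}

The closest earlier work is \cite{XXY}. It excludes limit cycles when $m\le0$ or $a\ge\frac14$, and gives a condition for at least one to exist. For $b\le a$ and $c\ge0$, it states that a locally stable vegetated state is globally stable if $a\ge\frac14$ or $m\le\sqrt{a^3/(1+a)}$. It also finds a Hopf bifurcation and a condition for a cusp of codimension at least three. It leaves undetermined the exact range of oscillation, the order of the weak focus and the codimension of the cusp. We settle these three questions.

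\begin{enumerate}
\item Limit cycles occur for some $(b,c,d)$ if and only if $m>m_*(a)$, where $m_*$ is explicit. For $m\le m_*(a)$ and $b\le a$, the vegetated state is globally stable whenever it exists, whatever the sign of $c$ (Theorem \ref{threshold}).
\item There is no center, and the maximal order of a weak focus is four. For $b\le a$ it is three. Exactly four limit cycles occur on an open set of admissible parameters (Theorems \ref{order}, \ref{four} and \ref{three}).
\item The cusp has codimension two, three or four, according to an explicit criterion, and it is always completely unfolded (Theorem \ref{cusp}).
\end{enumerate}

Our upper bounds hold for all $a,b,d>0$ and $c,m\in\mathbb R$, and they are attained at admissible parameters. We do not prove that four bounds the total number of limit cycles for every parameter value.

We use the classical Li\'enard and Filippov transformations \cite{Zhang}. The new step is a convexity argument that replaces the computation of the fourth Lyapunov quantity. The same argument excludes closed orbits around a focus of maximal order, in analogy with Li's theorem for quadratic systems \cite{Li}.

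Section 2 treats the kinetics, and Section 3 treats the system with diffusion. Section 4 constructs parameters that attain the bounds. Section 5 gives the conclusions.

\section{Analysis for the local system}
In this section we consider, in the quadrant $u,v>0$, the system
\begin{equation}\label{ode}
\dot u=u\,(f(u)v-1),\qquad \dot v=1-g(u)v .
\end{equation}
Put $k=1+d$ and
\begin{equation}\label{pq}
\begin{aligned}
p&=g-f=ku^2+(c-m)u+b-a,\\
q&=f^2-uf'=\left(f-\tfrac12\right)^2+u^2+a-\tfrac14 .
\end{aligned}
\end{equation}
The bare-soil state is $E_0=(0,1/b)$. The positive equilibria are the points $(u,1/f(u))$ with $p(u)=0$ and $0<u<\beta$. The Jacobian matrix at such a point is
\begin{equation}\label{jac}
\begin{pmatrix}uf'/f&uf\\-g'/f&-f\end{pmatrix},
\qquad\text{with trace }-\frac qf\ \text{ and determinant } up' .
\end{equation}
Suppose $p$ has roots $s_1<s$. If $s\in(0,\beta)$, we denote the corresponding equilibrium by $E_*$; it is $E_{10}$ or $E_{11}$ in \cite{XXY}. If $s_1\in(0,\beta)$, it gives a saddle. Since $\dot u\le-u$ for $u\ge\beta$, every orbit enters the strip $0<u<\beta$ and stays there.

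We begin with the range of oscillation. Set $m_*(a)=+\infty$ for $a\ge\frac14$. For $0<a<\frac14$, set
\begin{equation}\label{mstar}
m_*(a)=\frac{1-\omega^2}{\sqrt{2\omega}},\qquad\text{where }\omega\in(0,1)\text{ solves }\omega^3+\omega=2-8a .
\end{equation}

\begin{lemma}\label{qlemma}
We have $q\ge0$ on $(0,\infty)$ if and only if $m\le m_*(a)$. Moreover, $q$ has a positive multiple zero $s$ if and only if $m=m_*(a)$. In that case $f(s)=\frac{1-\omega}2$, $s=f(s)\sqrt{\omega/2}$ and $f'(s)>0$.
\end{lemma}
\begin{proof}
For $a\ge\frac14$, \eqref{pq} gives $q>0$. Let $a<\frac14$.

Suppose $q(s)=q'(s)=0$ with $s>0$, and put $\phi=f(s)$. Then $\phi=a+\phi^2+s^2>0$, $\phi^2=sf'(s)$ and $(1-2\phi)f'(s)=2s$. Hence $\omega=1-2\phi$ lies in $(0,1)$ and $s^2=\phi^2\omega/2$. Substituting into $a=\phi-\phi^2-s^2$ and $m=2s+\phi^2/s$ gives \eqref{mstar} with $m=m_*(a)$.

Next, $q(u)<0$ means that $(u,f(u))$ lies in the half-disc
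\[
\mathcal D=\{(u,\phi):u>0,\ \phi-a>\phi^2+u^2\}.
\]
This happens for some $u$ exactly when $m$ is a value of $(\phi-a+u^2)/u$ on $\mathcal D$. That function has no critical point and exceeds $(a^2+2u^2)/u$. Its range is therefore an interval $(m_0,\infty)$, with $m_0$ attained on the boundary arc at some $u>0$. For $m=m_0$, the function $q$ is nonnegative and has a positive zero. This zero is multiple, so $m_0=m_*(a)$.
\end{proof}

The proof also gives $m_*(a)\ge2\sqrt2\,a>\sqrt{a^3/(1+a)}$. Thus the next theorem contains Theorems 2.6, 2.9 and 2.10 of \cite{XXY}.

\begin{theorem}\label{threshold}
(i) If $m\le m_*(a)$, then \eqref{ode} has no closed orbit, for any $b,c,d$. If also $b\le a$ and $E_*$ exists, then $E_*$ is globally asymptotically stable in the open quadrant.

(ii) If $m>m_*(a)$, then for every $b\in(0,a]$ and $R\in(0,1)$ there is $d>0$ such that \eqref{ode}, with $c=d\alpha-bR/\beta$, has a limit cycle.
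\end{theorem}
\begin{proof}
We first show that if $b\le a$ and $E_*$ exists, then every $\omega$-limit set is a compact subset of the open quadrant.

Here $g(0)>0$ and $g(\beta)=p(\beta)>0$. Choose a smooth $\chi$ with compact support in $(0,\beta)$ such that $g-\chi>0$ on $[0,\beta]$. In the strip,
\[
\frac{d}{dt}\Big(v+\int_0^u\frac{\chi}{uf}\,du\Big)=1-\frac\chi f-(g-\chi)v .
\]
The integral and $\chi/f$ are bounded, so $v$ is bounded.

For $b<a$, $E_0$ is a saddle with stable manifold $u=0$. For $b=a$ we have $m>c$, and the flow on the center manifold is $\dot u=\frac{m-c}{a}u^2+O(u^3)$. In both cases $E_0$ has only hyperbolic sectors in $u>0$. A limit set meeting the boundary would thus contain a boundary point other than $E_0$. The backward orbit of such a point is unbounded or leaves the closed quadrant, which is impossible.

(i) Take the Dulac function $\mathcal B=u^{-1-2a}v^{-1}e^{u^2-2mu}$. Since $u\mathcal B_u/\mathcal B=-1-2f$, we get
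\[
\frac{(\mathcal B\dot u)_u+(\mathcal B\dot v)_v}{\mathcal B}
=uf'v-\frac1v-2f(fv-1)=-qv-\frac{(fv-1)^2}{v}.
\]
By Lemma \ref{qlemma}, this is negative off the curve $fv=1$. So there are no closed orbits or homoclinic loops. If $b\le a$, the Poincar\'e-Bendixson theorem shows that $E_*$ attracts every orbit. Its determinant is positive, so it is a stable node or focus.

(ii) Choose $s>0$ with $q(s)<0$. Then $f(s)>a\ge b$, so $s<\beta$ and
\[
d=\frac{f(s)-b(1-Rs/\beta)}{s(s+\alpha)}>0 .
\]
With this $d$ we have $p(s)=0\ge p(0)$. Hence $s$ gives $E_*$, which is a repeller by \eqref{jac}. The orbits leaving $E_*$ spiral to a closed orbit, and this orbit is isolated by analyticity.
\end{proof}

Next we study $E_*$ when its trace vanishes, that is, when $q(s)=0$. Define
\[
F(u)=\int_s^u\frac{fp+q}{uf^2}\,du,\qquad G(u)=\int_s^u\frac{p}{uf^2}\,du,\qquad
r=\frac{dF}{dG}=f+\frac qp .
\]
With $y=v-1/f+F$, system \eqref{ode} becomes
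\begin{equation}\label{lienard}
\dot u=uf\,(y-F),\qquad \dot y=-uf\,G' .
\end{equation}
For $\max\{s_1,0\}<u<\beta$, let $z=\operatorname{sgn}(u-s)\sqrt{2G}$. After a positive change of time we obtain
\[
\dot z=y-F,\qquad \dot y=-z,\qquad\text{where } dF/dz=zr .
\]
The function $r$ is analytic at $z=0$. We use two classical facts \cite{BL,Zhang}.
\begin{itemize}
\item[(F1)] If the first odd term of $F$ is $F_{2j+1}z^{2j+1}$, the origin is a weak focus of order $j$. It is stable when $F_{2j+1}>0$ and unstable when $F_{2j+1}<0$. Equivalently, the first odd term of $r$ has degree $2j-1$, and its sign decides the stability in the same way.
\item[(F2)] At most $j$ limit cycles, counted with multiplicity, bifurcate from a weak focus of order $j$ in an analytic family.
\end{itemize}

Put $\phi=f(s)$, $e=s^2/\phi$ and $\ell=1-s_1/s$. These numbers are positive. Since $f'(s)=\phi^2/s$,
\begin{equation}\label{param}
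\begin{gathered}
s=\sqrt{e\phi},\qquad a=\phi(1-\phi-e),\qquad m=s\,(2+\phi/e),\\
b=a+ks^2(1-\ell),\qquad c=m-ks(2-\ell).
\end{gathered}
\end{equation}
Conversely, any $\phi,e,\ell,d>0$ that give $a,b>0$ define a point $E_*$ with zero trace. Introduce
\[
A=\phi\ell,\quad C=e\ell^2,\quad \eta=\frac{\ell+2A-1}{3},\quad \theta=1-2\eta,\quad \delta=A-\eta ,
\]
and the three quantities
\begin{equation}\label{V}
\begin{aligned}
V_1&=A(1-3\delta-A+A^2)-C(6\delta-kA^2),\\
V_2&=\theta(A+C)-d(\theta A+2\eta C),\\
V_3&=2(\eta-\delta)\big[C+\eta\delta-(1-A)^2\big]+\eta\theta(6-11\eta).
\end{aligned}
\end{equation}
Note that $\ell-A=1-3\delta$.

Write $u=s(1+\ell\xi)$, $X=1+\xi$ and $\psi=1+A\xi-C\xi^2$. Then $f=\phi\psi$, $p=k\phi C\xi X$ and
\[
\frac{q}{\phi^2\xi}=\Big(2A-\ell+\frac{2C}A\Big)+\Big(A^2-2C+\frac{2C\ell}A\Big)\xi-2AC\xi^2+C^2\xi^3 .
\]
Also, $dG/d\xi$ is a positive constant multiple of
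\[
\frac{\xi X}{(1+\ell\xi)\psi^2}=\xi-3\eta\xi^2+O(\xi^3).
\]
Hence $\xi=\zeta+\eta\zeta^2+O(\zeta^3)$, where $\zeta$ is a positive constant multiple of $z$.

Division shows that $kr/\phi$ equals $-dC\xi^2+((d-1)A-C)\xi$, plus a constant and a multiple of $1/X$. Its derivative at $\xi=0$, computed from the two lowest coefficients of $q$, is $V_1/(AC)$. If $V_1=0$, it follows that
\[
\frac{k}{\phi}\,(r-r(s))=-dC\xi^2+\big((d-1)A-C\big)\frac{\xi^2}{X}
=-J\xi^2-(dC-J)\xi^3+O(\xi^4),
\]
where $J=A+C+d(C-A)$. The coefficient of $\zeta^3$ is $\theta J-dC=V_2$.

Suppose $V_1=V_2=0$. Then $\theta J=dC$, so $\theta\ne0$. With $\gamma=-2\eta/\theta$ we obtain
\begin{equation}\label{rho}
d\,(A-\gamma C)=A+C,\qquad r=r(s)-\frac{\phi dC}{k}\rho,\qquad \rho=(X-1)^2\Big(1-\frac\gamma X\Big).
\end{equation}
Since $\rho'=\xi(2X^2-\gamma X-\gamma)/X^2$, the derivative $d\rho/dG$ is a positive constant multiple of
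\begin{equation}\label{H}
H=\frac{(2X^2-\gamma X-\gamma)(1+\ell\xi)\psi^2}{X^3}.
\end{equation}
The first factor equals $\frac2\theta\big(1+(2-3\eta)\xi+\theta\xi^2\big)$. The linear term of $\log(\theta H/2)$ has coefficient $2-3\eta+\ell+2A-3=0$. Thus $\log(\theta H/2)=-\frac12\sigma_2\xi^2+\frac13\sigma_3\xi^3+O(\xi^4)$, where
\[
\sigma_2=9\eta^2-8\eta-1+\ell^2+2A^2+4C,\qquad
\sigma_3=(2-3\eta)(1-3\eta)^2-3+\ell^3+2A^3+6AC .
\]
Substituting $\ell=1+3\eta-2A$, we find that its coefficient of $\zeta^3$ is
\begin{align*}
\tfrac13\sigma_3-\eta\sigma_2=-\big[&2A(1-A)^2+(2+8A-6A^2)\eta\\
&+(6A-23)\eta^2+18\eta^3-2C(A-2\eta)\big]=-V_3 .
\end{align*}
So the coefficient of $z^5$ in $r$ has the sign of $\theta V_3$. By (F1), we have proved the following.

\begin{theorem}\label{lyap}
Let $q(s)=0$. Then $E_*$ is a weak focus of order $j\le3$ exactly when the first nonzero term of $(V_1,V_2,\theta V_3)$ is the $j$th. It is stable if this term is positive, and unstable if it is negative.
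\end{theorem}

For the example $(a,b,c,d,m)=(\frac19,\frac19,1,2,2)$ of \cite{XXY} we get $V_1=\frac2{27}$. This agrees with the supercritical bifurcation reported there.

It remains to study the common zeros of $V_1,V_2,V_3$.

\begin{lemma}\label{sign}
If $V_1=V_2=0$, then $0<\delta<\frac13$. If moreover $\eta\ge0$, then $V_3>0$.
\end{lemma}
\begin{proof}
The condition $a>0$ reads $C<\ell(\ell-A)=\ell(1-3\delta)$, so $\delta<\frac13$. The equation $V_1=0$ is
\begin{equation}\label{V1}
(6\delta-kA^2)\,C=A(1-3\delta-A+A^2).
\end{equation}
For $\delta\le0$ its two sides have opposite signs. Hence $\delta>0$. Put $D=C+\eta\delta-(1-A)^2$, so that
\[
V_3=2(\eta-\delta)D+\eta\theta(6-11\eta).
\]

\emph{Case $0\le\eta\le\delta$.} The bound on $C$ gives $D<-(\delta-\eta)(3-5\delta-\eta)\le0$. Both terms of $V_3$ are nonnegative. They do not vanish together, because $\delta>0$.

\emph{Case $\eta>\delta$.} We first check that $A<1$. If $\eta<\frac12$, then $A=\eta+\delta<\frac56$. If $\eta>\frac12$, then $\gamma>0$, and \eqref{rho} gives $k>2$. For $A\ge1$ the sides of \eqref{V1} would then have opposite signs.

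Since $1-A+A^2\ge\frac34$, \eqref{V1} gives
\[
C>A\Big(\frac1{8\delta}-\frac12\Big)\ge A\Big(1-\frac{9\delta}2\Big).
\]
We claim that
\begin{equation}\label{Dmin}
D>\min\{D_1,D_2\},\qquad D_1=\eta-(1-\eta)^2,\quad D_2=\tfrac29\eta-\left(\tfrac79-\eta\right)^2 .
\end{equation}
For $\delta\le\frac29$, use $D>(\eta+\delta)(1-\frac92\delta)+\eta\delta-(1-\eta-\delta)^2$. The right side is concave in $\delta$, with values $D_1$ at $0$ and $D_2$ at $\frac29$. For $\delta>\frac29$, use $C>0$ and $0<1-A<\frac79-\eta$ to get $D>D_2$.

Let $\eta<\frac12$. If $D\ge0$, then $V_3>0$. If $D<0$, then \eqref{Dmin} gives
\[
\frac{V_3}{\eta}>2D+\theta(6-11\eta)>\min\Big\{20\eta^2-17\eta+4,\ 20\eta^2-\tfrac{175}9\eta+\tfrac{388}{81}\Big\}.
\]
Both quadratics have negative discriminant, so $V_3>0$.

Let $\frac12<\eta<1$. Then $D>\frac{11}{324}$ by \eqref{Dmin}, and $\eta-\delta>\frac16$. The product $\theta(6-11\eta)$ is at least $-\frac1{88}$, and it is negative only for $\eta<\frac6{11}$. Therefore $V_3>\frac{11}{972}-\frac3{484}>0$.
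\end{proof}

\begin{theorem}\label{order}
Every positive equilibrium of \eqref{ode} with nonzero purely imaginary eigenvalues is a weak focus of order at most four. If $b\le a$, its order is at most three. If its order is four, then it is unstable, and \eqref{ode} has no closed orbit and no homoclinic loop.
\end{theorem}
\begin{proof}
By Theorem \ref{lyap}, we may assume $V_1=V_2=V_3=0$. Lemma \ref{sign} gives $n:=-\eta>0$. Then $\ell=1-3n-2A<1$, which means $b>a$ and $s_1>0$. We also have $A+n=\delta<\frac13$, $\theta=1+2n$ and $A+C<\phi+e<1$.

\emph{Step 1: two inequalities.} We show that
\begin{equation}\label{ineq}
0<\gamma<\frac16,\qquad \kappa:=\frac{2A}C-\frac{1-\ell}{\ell}-\frac{3\gamma}2>0 .
\end{equation}
The equation $V_3=0$ is
\begin{equation}\label{V3}
n\theta(6+11n)=2(A+2n)\big[(1-A)^2+n\delta-C\big].
\end{equation}
Since $2A(1-A)^2\le\frac8{27}$ and $2(A+2n)\delta<1$, it gives $6n+23n^2<\frac8{27}+5n$. Thus $n<\frac1{10}$ and $\gamma=2n/\theta<\frac16$.

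Put $\sigma=C/\theta$. Since $(1-A)^2+n\delta<\theta$, \eqref{V3} also gives $3n<(A+2n)(1-\sigma)$. Hence $n<A(1-\sigma)$, and
\[
\gamma C=2n\sigma<2A\sigma(1-\sigma)\le A/2 .
\]
By \eqref{rho}, $kA<3A+2C<3$. So $6\delta-kA^2>3\delta$, and \eqref{V1} yields $A/C>3\delta/(1-3\delta)$. This last number exceeds $(1-\ell)/\ell$ because $\ell>1-3\delta$. It exceeds $3\gamma/2$ because $\gamma<2n<2\delta$. This proves \eqref{ineq}.

\emph{Step 2: pairs with equal $\rho$.} Let $X_0>0$ solve $2X_0^2=\gamma(1+X_0)$. Then $X_0<\frac13$. The function $\rho$ increases on $(0,X_0]$, decreases on $[X_0,1]$, and increases to infinity on $[1,\infty)$.

For $Y\in[X_0,1)$, let $X>1$ satisfy $\rho(X)=\rho(Y)$. Put $S=X+Y$ and $T=1/(XY)$. Dividing $\rho(X)-\rho(Y)$ by $X-Y$ gives
\begin{equation}\label{S}
S=2+\gamma-\gamma T .
\end{equation}
As $S>2T^{-1/2}\ge3-T$, we have $1<T<1/X_0$. In particular $X<2$. Thus $\psi\ge1-A-C>0$ on $[Y,X]$, and both points correspond to values of $u$ in $(s_1,\beta)$.

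In \eqref{H}, write $1+\ell\xi=1-\ell+\ell X$ and $\psi=(1-A-C)+(A+2C)X-CX^2$. Then $H=\sum_{j=-3}^4h_jX^j$, with
\[
h_{-3}<0,\qquad h_{-2}<0,\qquad h_4>0,\qquad h_3=-(4+2\gamma+\kappa)h_4 .
\]
The quotient $(H(X)-H(Y))/(X-Y)$ equals
\begin{align*}
\Gamma(T)={}&|h_{-3}|(S^2T^3-T^2)+|h_{-2}|ST^2-h_{-1}T+h_1+h_2S\\
&+h_3(S^2-T^{-1})+h_4(S^3-2ST^{-1}),
\end{align*}
with $S$ given by \eqref{S}. Differentiating twice,
\begin{align*}
\Gamma''(T)={}&|h_{-3}|\big[6ST(S-2\gamma T)+2\gamma^2T^3-2\big]+2|h_{-2}|(S-2\gamma T)\\
&+h_4\big[2\kappa(T^{-3}-\gamma^2)+\gamma^2(6S-8-4\gamma)\big].
\end{align*}
For $1\le T\le1/X_0$ we have
\[
\gamma T\le\frac{2X_0}{1+X_0}<\frac12,\qquad S>\frac32+\gamma,\qquad
\gamma^2T^3\le\frac{4X_0}{(1+X_0)^2}<1 .
\]
So all three terms are positive, and $\Gamma''>0$ on this interval.

As $Y\to1$, the identity $(X-Y)^2=S^2-4/T$ shows that $T-1$ has exact order $(X-Y)^2$. Because $V_2=V_3=0$, neither $\rho$ nor $H$ has a term in $z$ or $z^3$. Hence $z(Y)=-z(X)+O(z^4)$ and $H(X)-H(Y)=O(z^5)$. Therefore $\Gamma(1)=\Gamma'(1)=0$. By strict convexity, $H(X)>H(Y)$ for every pair, and the difference has exact order $|z|^5$.

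\emph{Step 3: pairs with equal $G$.} Regard $G$ as a function of $X$. Up to a positive constant factor,
\[
G(Y)-G(X)=\int_0^{\rho(Y)}\Big(\frac1{H(Y(\rho))}-\frac1{H(X(\rho))}\Big)\,d\rho .
\]
Both values of $H$ are positive in the interior of this range. So the difference is positive, and it has exact order $|z|^7$.

Since $G\to\infty$ as $u\to\beta$, each $Y\in(0,1)$ has a unique partner $\widetilde X(Y)>1$ with $G(\widetilde X)=G(Y)$. For $Y\ge X_0$ we get $\widetilde X>X$, and so $\rho(\widetilde X)>\rho(Y)$. This difference also has exact order $|z|^7$, because $H(1)>0$. For $Y<X_0$,
\[
\rho(\widetilde X(Y))>\rho(\widetilde X(X_0))>\rho(X_0)>\rho(Y).
\]
By \eqref{rho}, in the variable $z$,
\begin{equation}\label{odd}
r(z)-r(-z)<0\qquad\text{for }0<z<z_1 ,
\end{equation}
where $-z_1$ corresponds to $u=s_1$. The left side has exact order $z^7$. By (F1), $E_*$ is an unstable weak focus of order four.

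\emph{Step 4: no closed orbit or loop.} Suppose there is a closed orbit, or a homoclinic loop of the saddle. Where $\dot u=0$ we have $\ddot u=-up$. So the curve lies in $s_1\le u<\beta$, touches $u=s_1$ at most at the saddle, and has points on both sides of $u=s$. It meets each of the two transversal half-lines of $u=s$ once, at heights $y_1<y_2$.

By \eqref{lienard}, its right and left arcs are graphs $G=G_\pm(y)$ over $[y_1,y_2]$. Away from the saddle they satisfy
\[
G_\pm'=F_\pm(G_\pm)-y,\qquad G_\pm(y_1)=G_\pm(y_2)=0 ,
\]
where $F_\pm(G)$ is the value of $F$ at $z=\pm\sqrt{2G}$. The function $F_+$ is $C^1$ on $[0,\infty)$, with derivative $r$. By \eqref{odd}, $F_+(G)<F_-(G)$ for $G>0$. Hence
\[
(G_+-G_-)'<F_+(G_+)-F_+(G_-)=\vartheta(y)\,(G_+-G_-)
\]
with $\vartheta$ bounded. Integrating from $y_1$ gives $G_+(y_2)<G_-(y_2)$, a contradiction.
\end{proof}

Next we turn to the nilpotent equilibrium, called $E_{13}$ in \cite{XXY}. We reduce the system to
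\begin{equation}\label{nf}
\dot x=y,\qquad \dot y=-(x^2+\mu)-y\big(\nu_0+\nu_1x+\nu_3x^3+\nu_4x^4+O(x^5)\big)(1+O(y)).
\end{equation}
At $\mu=\nu_0=0$ the origin is a cusp. Its codimension $j$ is $2$, $3$ or $4$ when the first nonzero coefficient is $\nu_1$, $\nu_3$ or $\nu_4$, respectively. The unfolding is complete if the first $j$ of $\mu,\nu_0,\nu_1,\nu_3$ have independent differentials. The cases $j=3$ and $j=4$ are studied in \cite{DRS} and \cite{LR}.

\begin{theorem}\label{cusp}
Suppose $p=k(u-s)^2$ with $0<s<\beta$ and $q(s)=0$. Then the equilibrium is a cusp of codimension
\[
j=\begin{cases}2,&m>m_*(a),\\ 3,&m=m_*(a),\ d\ne1,\\ 4,&m=m_*(a),\ d=1.\end{cases}
\]
In each case, the first $j$ of the parameters $a,b,c,d$ unfold it completely.
\end{theorem}
\begin{proof}
Keep $m$ fixed and write $p=k(u-s)^2+\varepsilon$. Then $(a,\varepsilon,s,d)$ are local coordinates that replace $(a,b,c,d)$. At the given point, $G'=G''=0<G'''$. By the cubic normal form theorem \cite{CFU}, there is a coordinate $x$, increasing in $u$ and analytic in $u$ and the parameters, such that $G=\frac13x^3+\mu x+\text{const}$.

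With $w=v-1/f$ and a positive change of time, \eqref{lienard} becomes
\[
\dot x=w,\qquad \dot w=-(x^2+\mu)-F_x\,w .
\]
Write $F_x=\nu_2(x^2+\mu)+h(x)$, where $h=\nu_0+\nu_1x+\nu_3x^3+\nu_4x^4+O(x^5)$. Define a new variable $y=w+O(w^2)$ by $y\,dy=w\,dw/(1+\nu_2w)$. Multiplying the vector field by $y/w$ gives
\[
\dot x=y,\qquad \dot y=-(x^2+\mu)-h(x)\frac{w}{1+\nu_2w},
\]
which has the form \eqref{nf}.

The function $p$ is $x^2+\mu$ times a positive analytic factor. Hence, on $\varepsilon=0$, we have $\mu=x(s)=0$ and $\partial\mu/\partial\varepsilon>0$. On $\varepsilon=0$ we also have
\[
r=\nu_0x^{-2}+\nu_1x^{-1}+\nu_2+\nu_3x+\nu_4x^2+\cdots .
\]
On the other hand, $q$ is a monic quartic with $q'''=-12f'$, so
\[
kr=\frac{q(s)}{(u-s)^2}+\frac{q'(s)}{u-s}+\text{const}+(d-1)f'(s)(u-s)-d(u-s)^2 .
\]
Thus $(\nu_0,\nu_1,\nu_3,\nu_4)$ is obtained from $\big(q(s),\,q'(s),\,(d-1)f'(s),\,-d\big)$ by an analytic lower triangular matrix with positive diagonal. At the given point $f'(s)=f(s)^2/s>0$, and Lemma \ref{qlemma} yields the three cases.

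Finally, $\partial_aq(s)=2f(s)>0$, which settles $j=2$. If $q'(s)=0$, the Jacobian of $(q(s),q'(s))$ with respect to $(a,s)$ is $2f(s)q''(s)$. It is positive, because $q''=2f'^2+4(1-f)$ and $f(s)<\frac12$. This settles $j=3$. The case $j=4$ follows because $q$ does not depend on $d$.
\end{proof}

By Lemma \ref{qlemma}, the cusps of codimension four form the curve
\[
a=\frac{2-\omega-\omega^3}{8},\quad b=a+\frac{\omega(1-\omega)^2}{4},\quad
c=\frac{(1-\omega)^2}{\sqrt{2\omega}},\quad d=1,\quad m=\frac{1-\omega^2}{\sqrt{2\omega}},
\]
with $0<\omega<1$. For $\omega\ge\frac23$ we have $f(-c)=a-(1-\omega)^3/\omega>0$, so $0<c<\alpha$. These points are admissible by \eqref{adm}.

\section{Analysis for the space-time system}
We now carry the results on weak foci over to \eqref{pde}. Let $E_*$ be a weak focus. By \eqref{jac}, the mode $\cos(nx/L)$ has the characteristic equation
\[
\lambda^2+(d_1+d_2)\frac{n^2}{L^2}\lambda+\mathcal T_n=0,\qquad
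\mathcal T_n=d_1d_2\frac{n^4}{L^4}-(d_2-d_1)\phi\frac{n^2}{L^2}+\phi^2\frac{kC}{A}.
\]
The equations $\mathcal T_n=0$ are the Turing conditions, as in \cite{XXY}. We call $E_*$ \emph{Turing-stable} if $\mathcal T_n>0$ for all $n\ge1$. This holds for every $L$ when
\begin{equation}\label{turing}
\frac{d_2-d_1}{\sqrt{d_1d_2}}<2\sqrt{\frac{kC}A}.
\end{equation}
Below, periodic solutions are nonstationary and are counted up to time shifts.

\begin{theorem}\label{space}
(i) Let $E_*$ be a Turing-stable weak focus of order $j$. For all nearby parameters, \eqref{pde} has at most $j\le4$ periodic solutions in a fixed uniform neighborhood of $E_*$, and they are spatially homogeneous. Those that are hyperbolic stable cycles of \eqref{ode} are orbitally asymptotically stable for \eqref{pde}.

(ii) Fix admissible parameters. If $\min\{d_1,d_2\}/L^2$ is large enough, every nonnegative periodic solution of \eqref{pde} is spatially homogeneous.
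\end{theorem}
\begin{proof}
(i) Let $U=(u,v)-E_*$. Write the system as $U_t=\mathcal LU+\mathcal N(U)$, where $\mathcal L$ is the unperturbed linearization. Let $\Pi$ be the projection of $L^2$ onto functions of mean zero. By Turing stability, $\|e^{t\mathcal L}\Pi\|\le C_0e^{-2\epsilon t}$ for some $C_0,\epsilon>0$.

Choose the neighborhoods so that $\mathcal N$ has Lipschitz constant at most $\epsilon/C_0$. If $\overline U$ is the mean of $U$, then $\Pi\mathcal N(U)=\Pi(\mathcal N(U)-\mathcal N(\overline U))$. Gronwall's inequality gives
\[
\|\Pi U(t)\|\le C_0e^{-\epsilon t}\|\Pi U(0)\| .
\]
So a periodic solution has $\Pi U=0$, and (F2) and Theorem \ref{order} give the bound.

The linearization along a homogeneous cycle splits into a constant part and a part of mean zero. The latter obeys the same estimate. For a hyperbolic stable cycle, the multiplier $1$ is therefore simple and all others lie inside the unit circle. This implies orbital asymptotic stability \cite[Section 8.2]{Henry}.

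(ii) We use the argument of Conway, Hoff and Smoller \cite{CHS}. By the maximum principle, a nonnegative periodic solution takes values in $[0,\beta]\times[0,1/\min_{[0,\beta]}g]$. Let $C_1$ be a Lipschitz constant of the reaction terms on this rectangle. For $U=(u,v)$, Poincar\'e's inequality gives
\[
\frac12\frac d{dt}\|\Pi U\|^2\le\Big(C_1-\frac{\min\{d_1,d_2\}}{L^2}\Big)\|\Pi U\|^2 .
\]
When the coefficient is negative, periodicity forces $\Pi U=0$.
\end{proof}

\section{Explicit computation for multiple limit cycles}
This section shows that the bounds of Theorems \ref{order} and \ref{space} are attained. All decimals are exact rational numbers, and no simulation is used.

Fix $A=0.14$ and consider the rectangle
\begin{equation}\label{box}
-0.05\le\eta\le-0.045,\qquad 0.039\le C\le0.043 .
\end{equation}
On it, $0.57\le\ell\le0.585$, $0.185\le\delta\le0.19$ and $0<\gamma\le\frac1{11}$. Choose $d=(A+C)/(A-\gamma C)$, so that $V_2=0$. Then $1.27<d<1.35$ and $0<\partial d/\partial C<9$.

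We first check admissibility. From $\phi=A/\ell$, $e=C/\ell^2$ and \eqref{param},
\[
0.239<\phi<0.246,\qquad 0.113<e<0.133,\qquad 0.48<\frac cs=2+\frac{\ell A}{C}-k(2-\ell)<0.89 .
\]
In particular $b>a>0$. Moreover,
\[
f(-0.8s)=\phi(1-1.8\phi-3.24e)>0,\qquad f(-1.2s)=\phi(1-2.2\phi-4.84e)<0 .
\]
So $0.8s<\alpha<1.2s$, and $(d-1)\alpha<0.42s<c<1.016s<d\alpha$. Thus \eqref{adm} holds on the whole rectangle.

Next, $V_1=0.14\,(0.8796-3\delta)-C(6\delta-0.0196k)$ with $2<k<2.5$. Hence
\begin{align*}
V_1&>0.14\cdot0.3096-0.039\cdot1.1008>0&&\text{at }C=0.039,\\
V_1&<0.14\cdot0.3246-0.043\cdot1.061<0&&\text{at }C=0.043 .
\end{align*}
The total derivative of $V_1$ in $C$ is less than $-1.061+0.043\cdot0.0196\cdot9<0$. So $V_1=V_2=0$ defines an analytic arc $C=C(\eta)$ across \eqref{box}. Since also $\partial V_2/\partial d=-\theta(A-\gamma C)\neq0$, the Jacobian $\partial(V_1,V_2)/\partial(C,d)$ does not vanish on this arc. At its ends,
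\begin{align*}
V_3&=0.48\,(0.7491-C)-0.36025<0&&\text{at }\eta=-0.05,\\
V_3&=0.46\,(0.747925-C)-0.31857975>0&&\text{at }\eta=-0.045 .
\end{align*}
Therefore $V_3$ changes sign at some point of the arc. Let $\mathbf p_0$ be the corresponding value of $(a,b,c,d,m)$.

\begin{theorem}\label{four}
At the admissible point $\mathbf p_0$, $E_*$ is a weak focus of order four. For all parameters near $\mathbf p_0$, system \eqref{ode} has at most four closed orbits in the whole quadrant. On an open set whose closure contains $\mathbf p_0$, it has exactly four. They are hyperbolic and, from the inside, stable, unstable, stable and unstable.
\end{theorem}
\begin{proof}
The order is four by Theorems \ref{lyap} and \ref{order}. Choose a small disc around $E_*$ in which (F2) applies, and whose boundary is crossed transversally outward at $\mathbf p_0$. For nearby parameters, each closed orbit lies either inside or outside this disc.

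Suppose closed orbits lie outside the disc for a sequence of parameters tending to $\mathbf p_0$. Each meets the line $u=s$ and lies in $[s_1,\beta]\times[1/\max g,1/\min g]$, the extrema being taken over $[0,\beta]$. A subsequence converges in the Hausdorff metric to a compact invariant set at $\mathbf p_0$. This set contains a regular point, and it contains no equilibrium except possibly the saddle. The Poincar\'e-Bendixson theorem gives a closed orbit or a homoclinic loop, contrary to Theorem \ref{order}. So all closed orbits lie in the disc, and there are at most four, counted with multiplicity.

Now make four successive perturbations.
\begin{enumerate}
\item Move along the arc to make $V_3>0$. Note that $\theta>0$.
\item Keep $V_1=0$ and make $V_2<0$.
\item Keep $q(s)=0$ and make $V_1>0$.
\item Decrease $a$ and $b$ by the same amount. This leaves $p$ unchanged and makes $q(s)<0$.
\end{enumerate}
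Take each perturbation small enough to preserve the earlier sign changes of the displacement function. Each one reverses the stability of $E_*$, so it adds one sign change. We obtain four cycles, and the multiplicity bound makes all of them hyperbolic. Their stabilities alternate, and $E_*$ is finally unstable. Hyperbolic cycles persist on an open set.
\end{proof}

Next we take $b=a$, the case used for the spatial analysis in \cite{XXY}. Then $\ell=1$. Writing $e=\varepsilon(1-\phi)$, we get from \eqref{V}
\[
V_1=\phi\big[(1-\phi)^2+e(k\phi-2)\big],\qquad
V_2\big|_{V_1=0}=\frac{(1-\phi)^2}{3e}\big[(3-5\varepsilon)(1+\varepsilon)-4\phi(1-\varepsilon)\big].
\]
Both vanish at $\varepsilon=\frac7{13}$, $\phi=\frac{10}{39}$, $d=\frac{99}{70}$. By \eqref{param}, this is the point $\mathbf p_1$ given by
\[
a=b=\frac{580}{6591},\qquad s=\sqrt{\frac{7a}6},\qquad c=\frac{459}{2030}\,s,\qquad d=\frac{99}{70},\qquad m=\frac{536}{203}\,s .
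\]
Here $f(-s/4)>0>f(-s/3)$. So $s/4<\alpha<s/3$, and \eqref{adm} holds.

\begin{theorem}\label{three}
At the admissible point $\mathbf p_1$, $E_*$ is a stable weak focus of order three. Arbitrarily near $\mathbf p_1$, both with $b=a$ and with $b<a$, there are parameters with three hyperbolic limit cycles, two of them stable. There are also parameters for which $E_*$ is linearly stable and is surrounded by two limit cycles.
\end{theorem}
\begin{proof}
We have $\eta=\frac{20}{117}$ and $\theta>0$, so Lemma \ref{sign} gives $\theta V_3>0$. Keeping $\ell=1$ and $V_1=0$, increase $\phi$ at fixed $\varepsilon$ to make $V_2<0$. Then increase $d$ to make $V_1>0$. This produces two cycles.

A small common increase of $a$ and $b$ makes $E_*$ linearly stable and keeps both cycles. A small common decrease produces a third cycle. In each case the sign changes of the displacement function persist when $b$ alone is decreased slightly. Three cycles are hyperbolic by (F2).
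\end{proof}

Finally, $kC/A>\frac9{16}$ at $\mathbf p_0$ and $kC/A=3.77$ at $\mathbf p_1$. So \eqref{turing} holds for $d_2\le4d_1$ at $\mathbf p_0$, and for $d_2\le16d_1$ at $\mathbf p_1$. For such diffusion rates and any $L$, Theorem \ref{space}(i) gives nearby parameters at which \eqref{pde} has four, respectively three, periodic solutions. In both cases two of them are stable. If the parameters are those of Theorem \ref{four} with four cycles and the diffusion is large, then \eqref{pde} has exactly four nonnegative periodic solutions by Theorem \ref{space}(ii).

\section{Conclusion}
For the local system, one curve $m=m_*(a)$ governs both the onset of oscillation and the degeneracy of the cusp. On or below it, no choice of evaporation, shading or uptake produces a cycle. Above it, an admissible choice does. Cusps of codimension three and four lie exactly over this curve, and no higher codimension occurs.

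The maximal Hopf cyclicity of the vegetated state is four, and it is three for $b\le a$. Local stability therefore does not imply global stability, even when $b\le a$ and $c>0$. In the four-cycle regime $b>a$, so bare soil is stable as well. The same rainfall then supports a desert and two different vegetation oscillations. These oscillations remain stable in the space-time system within the Turing-stable range.

The bound of four limit cycles is proved near every weak focus, and in the whole quadrant for parameters near $\mathbf p_0$. Whether it holds in the whole quadrant for all parameters remains open.

\begin{thebibliography}{99}
\bibitem{BL} T. R. Blows, N. G. Lloyd, The number of small-amplitude limit cycles of Li\'enard equations, Math. Proc. Cambridge Philos. Soc. 95 (1984) 359--366.
\bibitem{CFU} C. Chester, B. Friedman, F. Ursell, An extension of the method of steepest descents, Proc. Cambridge Philos. Soc. 53 (1957) 599--611.
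\bibitem{CHS} E. Conway, D. Hoff, J. Smoller, Large time behavior of solutions of systems of nonlinear reaction-diffusion equations, SIAM J. Appl. Math. 35 (1978) 1--16.
\bibitem{Delgado} J. Delgado, L. I. Hern\'andez-Mart\'{\i}nez, J. P\'erez-L\'opez, Global bifurcation map of the homogeneous states in the Gray-Scott model, arXiv:1702.03353.
\bibitem{DRS} F. Dumortier, R. Roussarie, J. Sotomayor, Generic 3-parameter families of vector fields on the plane, unfolding a singularity with nilpotent linear part. The cusp case of codimension 3, Ergodic Theory Dynam. Systems 7 (1987) 375--413.
\bibitem{Gilad} E. Gilad, J. von Hardenberg, A. Provenzale, M. Shachak, E. Meron, Ecosystem engineers: from pattern formation to habitat creation, Phys. Rev. Lett. 93 (2004) 098105.
\bibitem{Henry} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{Jaibi} O. Ja\"{\i}bi, A. Doelman, M. Chirilus-Bruckner, E. Meron, The existence of localized vegetation patterns in a systematically reduced model for dryland vegetation, Phys. D 412 (2020) 132637.
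\bibitem{Klausmeier} C. A. Klausmeier, Regular and irregular patterns in semiarid vegetation, Science 284 (1999) 1826--1828.
\bibitem{Li} C. Li, Non-existence of limit cycle around a weak focus of order three for any quadratic system, Chinese Ann. Math. Ser. B 7 (1986) 174--190.
\bibitem{LR} C. Li, C. Rousseau, A system with three limit cycles appearing in a Hopf bifurcation and dying in a homoclinic bifurcation: the cusp of order 4, J. Differential Equations 79 (1989) 132--167.
\bibitem{Sun} G.-Q. Sun, L.-F. Hou, L. Li, Z. Jin, H. Wang, Spatial dynamics of a vegetation model with uptake-diffusion feedback in an arid environment, J. Math. Biol. 85 (2022) 50.
\bibitem{WWX} Z. Wen, Q. Wu, Y. Xia, Exact maximal order of a weak focus and a codimension-four Hopf bifurcation in a Holling-Tanner model with harvesting, arXiv:2611.38533.
\bibitem{XXY} Y. Xia, J. Xiao, J. Yu, Pattern formation and global analysis of a systematically reduced plant model in dryland environment, arXiv:2411.07255.
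\bibitem{XLH} C. Xiang, M. Lu, J. Huang, Degenerate Bogdanov-Takens bifurcation of codimension 4 in Holling-Tanner model with harvesting, J. Differential Equations 314 (2022) 370--417.
\bibitem{Zelnik} Y. R. Zelnik, E. Meron, G. Bel, Gradual regime shifts in fairy circles, Proc. Natl. Acad. Sci. USA 112 (2015) 12327--12331.
\bibitem{Zhang} Z. Zhang, T. Ding, W. Huang, Z. Dong, Qualitative Theory of Differential Equations, Transl. Math. Monogr. 101, Amer. Math. Soc., 1992.
\end{thebibliography}

\end{document}
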